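\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\inp}[2]{\langle #1,#2\rangle}
\newcommand{\dv}{\operatorname{div}}

\title[The endpoint bound for Hermite eigenfunctions]
{A short proof of the endpoint bound\\ for Hermite eigenfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the sharp $L^2$--$L^q$ bound,
$q=2(d+3)/(d+1)$, for the spectral projections of $-\Delta+|x|^2$ on $\R^d$.
The bound is due to Jeong, Lee and Ryu for $d\ge3$, and the case $d=2$ was
settled recently by separate arguments. Our proof covers all $d\ge 2$ at once.
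It estimates the gradient of an eigenfunction in place of the eigenfunction.
This multiplies the amplitude in Mehler's formula by the second derivative of
the phase, so that degenerate stationary points need no special treatment.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cH=-\Delta+|x|^2$ be the Hermite operator on $\R^d$, and let
$h_0,h_1,\dots$ be the $L^2$--normalized Hermite functions on $\R$. The products
$\Phi_\alpha(x)=h_{\alpha_1}(x_1)\cdots h_{\alpha_d}(x_d)$, $\alpha\in\N_0^d$,
are an orthonormal basis of $L^2(\R^d)$, and
$\cH\Phi_\alpha=(2|\alpha|+d)\Phi_\alpha$. For $\lambda\in2\N_0+d$ we write
$\Pi_\lambda$ for the orthogonal projection onto the $\lambda$-eigenspace.

The size of $\|\Pi_\lambda\|_{2\to r}$, $2\le r\le\infty$, was studied by
Karadzhov \cite{K} and Thangavelu \cite{Th} in their work on Riesz summability.
For $d\ge2$, Koch and Tataru \cite{KT} determined it for every exponent other
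than
\[
 q=\frac{2(d+3)}{d+1}.
\]
At this exponent their argument loses a power of $\log\lambda$. The loss is
unavoidable when $d=1$, and they conjectured that it is absent when $d\ge2$.
Jeong, Lee and Ryu \cite[Theorem 1.1]{JLR} proved the conjecture for $d\ge3$.
The case $d=2$ was obtained in 2026 by the same authors \cite{JLR2} and,
independently, by Xie and Zhang \cite{XZ}. The purpose of this paper is to give
one elementary proof of these results.

\begin{thm}\label{main}
Let $d\ge2$ and $\lambda\in 2\N_0+d$. Then
\[
 \|\Pi_\lambda\|_{2\to q}\sim\lambda^{-\frac1{2(d+3)}}.
\]
\end{thm}

\subsubsection*{Earlier proofs}
Koch and Tataru proved the upper bound on each of about $\log\lambda$ annuli,
which lie at dyadic distances from the sphere $|x|=\sqrt\lambda$. The problem is
to add these estimates. The discovery of \cite{JLR} is that annuli at very
different distances interact weakly. To show this, the kernel
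$\Pi_\lambda(x,y)$ is written as an oscillatory integral in $t$ with phase
\begin{equation}\label{phase}
 \phi(t,x,y)=\frac{\lambda t}2+\frac{|x|^2+|y|^2}2\cot t-\frac{x\cdot y}{\sin t}.
\end{equation}
The hard part of that proof concerns the caustic, that is, the set of $(x,y)$ at
which two stationary points merge. It is isolated by decompositions in angle,
into rectangles, and around the zero of $\partial_t^2\phi$. It is then treated
by $L^2$ estimates for oscillatory integral operators with nearly singular mixed
Hessians \cite[Sections 3, 4]{JLR}. According to the account in \cite{XZ}, the
paper \cite{JLR2} combines the approach of \cite{JLR} with a recursive
decomposition in space and time. Xie and Zhang use polar coordinates in the
plane, Liouville--Green asymptotics and exponential sums. Both \cite{JLR} and
\cite{XZ} take the localized estimates of \cite{KT} as an input.

\subsubsection*{Gradient estimate}
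Put
\[
 V(x)=\lambda-|x|^2,\qquad \rho=(V^2+\lambda^{2/3})^{1/4}.
\]
The function $\rho$ is the local frequency of an eigenfunction $u$, and an
integration by parts shows that $\|u\|_q\lesssim\|\rho^{-1}\nabla u\|_q$
(Lemma \ref{recover}). Thus the upper bound in Theorem \ref{main} is a
consequence of the following.

\begin{thm}\label{grad}
Let $d\ge2$ and $\lambda\in 2\N_0+d$. Then
\[
 \|\rho^{-1}\nabla\Pi_\lambda f\|_q\lesssim\lambda^{-\frac1{2(d+3)}}\|f\|_2.
\]
\end{thm}

The gradient is easier to estimate for the following reason. By the $TT^*$
argument we have to bound, with weights, the $d$ operators
$\partial_n\Pi_\lambda\partial_n^*$. They are nonnegative, so it suffices to
bound their sum, whose kernel is $\nabla_x\cdot\nabla_y\Pi_\lambda(x,y)$. Now
\[
 \nabla_x\phi\cdot\nabla_y\phi=-\sin t\;\partial_t^2\phi .
\]
Hence the main term in the amplitude of the sum contains the factor
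$\partial_t^2\phi$, which vanishes at every degenerate stationary point. This
gives a single kernel bound for all $x,y\in\R^d$ (Lemma \ref{kernel}), and we
never have to locate a stationary point. Interpolation with an $L^2$ bound
finishes the proof. Apart from basic properties of Hermite functions and
textbook inequalities, the only result we quote is Mehler's formula.

Several ingredients have earlier sources. The dyadic decomposition of Mehler's
formula in time and the aim of proving decay between different annuli come from
\cite{JLR}. Interpolation on dyadic pieces goes back to Tomas \cite{To}, and
replacing a projection by a smooth multiplier is standard \cite{So}. Our $L^2$
bound is a variant of estimates in \cite[Section 3]{KT} and
\cite[Section 2.6]{JLR}, for which we give a short direct proof. It is also well
known that a power of the Hessian in the amplitude improves an oscillatory
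integral \cite{SS,KPV}. What appears to be new is that passing to the gradient
and using positivity produces such a factor at no cost. The further results of
\cite{JLR} (the asymmetric bound for $\Pi_\lambda$ itself and the weighted
estimates at other exponents) are neither used nor reproved here.

\smallskip
\noindent{\it Organization.} Section 2 compares a function with its gradient and
derives Theorem \ref{main} from Theorem \ref{grad}. Section 3 proves Theorem
\ref{grad} up to the $L^2$ bound, which is the subject of Section 4.

\smallskip
\noindent{\it Notation.} The constants in $\lesssim$, $\sim$ and $O(\cdot)$
depend only on $d$, and $\|T\|_{r\to s}$ is the norm of $T:L^r\to L^s$. We fix
$\lambda$ and set
\[
 P=\cH-\lambda=-\Delta-V,\qquad p=q',\qquad
 \theta=\frac1p-\frac1q=\frac2{d+3}.
\]
The Schwartz class $\cS$ consists of the functions with rapidly decreasing
Hermite coefficients, so bounded functions of $P$ preserve it.

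\section{The weight $\rho$}

This section contains two elementary estimates and the deduction of Theorem
\ref{main}. Since $|x|^2=\lambda-V$, the definition of $\rho$ gives
\begin{equation}\label{rho}
 \lambda^{1/6}\le\rho,\qquad |V|\le\rho^2,\qquad
 |x|\le\lambda^{1/2}+\rho\le2\lambda^{1/3}\rho .
\end{equation}
By the chain rule, it follows that
\begin{equation}\label{logrho}
 |\nabla\log\rho|\lesssim|x|\rho^{-2}\lesssim\lambda^{1/6},\qquad
 |\Delta\log\rho|\lesssim|x|^2\rho^{-4}+\rho^{-2}\lesssim\lambda^{1/3}.
\end{equation}

\subsection{Recovering an eigenfunction from its gradient}

\begin{lem}\label{recover}
If $u=\Pi_\lambda u$, then $\|u\|_q\lesssim\|\rho^{-1}\nabla u\|_q$.
\end{lem}

\begin{proof}
We may assume that $u$ is real. Let $b=V\rho^{-4}$ and
$X(x)=-\lambda^{-1/3}b(x)\,x$, and put $z=V\rho^{-2}\in(-1,1)$. Then
$\nabla b=-2\rho^{-4}(1-2z^2)x$, so \eqref{rho} gives $|b|\le\rho^{-2}$ and
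$|\nabla b|+|X|\lesssim\rho^{-1}$. Using $|x|^2=\lambda-V$ and
$\lambda^{2/3}\rho^{-4}=1-z^2$, we find
\[
 \dv X=2(1-z^2)(1-2z^2)-\lambda^{-1/3}\rho^{-2}z\,(d+2-4z^2)=2+O(|z|).
\]
Since $z^2=bV$, this implies $1\le\dv X+CbV$ for some $C=C(d)$. Multiply by
$|u|^q$, use $Vu=-\Delta u$, and integrate by parts:
\begin{align*}
 \int|u|^q
 &\le-\int X\cdot\nabla|u|^q+C\int\nabla\big(b|u|^{q-2}u\big)\cdot\nabla u\\
 &\lesssim\int|u|^{q-1}|\rho^{-1}\nabla u|+\int|u|^{q-2}|\rho^{-1}\nabla u|^2 .
\end{align*}
H\"older's inequality gives
$\|u\|_q^2\lesssim\|u\|_q\|\rho^{-1}\nabla u\|_q+\|\rho^{-1}\nabla u\|_q^2$,
and the lemma follows.
\end{proof}

\subsection{An elliptic estimate}
For $k\in\N_0$ set
\[
 R_k=2^k\lambda^{1/6},\qquad A_k=\{R_k\le\rho<2R_k\},\qquad
 \omega_k=\Big(\frac{\rho^2}{R_k^2}+\frac{R_k^2}{\rho^2}\Big)^{-1}.
\]
The sets $A_k$ are bounded and partition $\R^d$. Let $\chi_k$ be the indicator
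function of $A_k$. We have $\chi_k\lesssim\omega_k\le1$ and
$\sum_k\omega_k\lesssim1$.

\begin{lem}\label{elliptic}
Let $r\in\{2,q\}$, $k\in\N_0$ and $u\in\cS$. Then
\begin{equation}\label{ell}
 \|\chi_k\rho^{-1}\nabla u\|_r+\|(1-R_k^{-2}\Delta)(\omega_k^2u)\|_r
 \lesssim\|\omega_ku\|_r+\lambda^{-1/3}\|\omega_kPu\|_r .
\end{equation}
\end{lem}

\begin{proof}
Drop the index $k$, put $w=\omega^2u$, and let $N$ be the right side of
\eqref{ell}. Since $\omega^{-1}=2\cosh(2\log(\rho/R))$, \eqref{logrho} gives
$|\nabla\omega^2|\lesssim R\omega^2$ and $|\Delta\omega^2|\lesssim R^2\omega^2$.
Also $\omega|V|\le R^2$ and $\Delta u=-Vu-Pu$. The product rule therefore yields
\[
 \omega^2|\nabla u|\lesssim|\nabla w|+R|w|,\qquad
 |\Delta w|\lesssim R^2\omega|u|+\omega|Pu|+R|\nabla w|.
\]
We use the standard inequality $\|\nabla w\|_r^2\lesssim\|w\|_r\|\Delta w\|_r$,
which follows by scaling from the integrability of the kernel of
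$\nabla(1-\Delta)^{-1}$. Put $Z=R^{-2}\|\Delta w\|_r$. As $\|w\|_r\le N$, we get
$R^{-1}\|\nabla w\|_r\lesssim(NZ)^{1/2}$ and then $Z\lesssim N+(NZ)^{1/2}$.
Hence $Z\lesssim N$ and $R^{-1}\|\omega^2\nabla u\|_r\lesssim N$, which proves
\eqref{ell}.
\end{proof}

Taking $r=q$ and adding the $q$-th powers over $k$, we obtain
\begin{equation}\label{global}
 \|\rho^{-1}\nabla u\|_q\lesssim\|u\|_q+\lambda^{-1/3}\|Pu\|_q,\qquad u\in\cS.
\end{equation}

\subsection{Proof of Theorem \ref{main}}
Assume Theorem \ref{grad}. Together with Lemma \ref{recover} it gives the upper
bound. For the lower bound, which is already in \cite{KT}, write $\lambda=2N+d$.
Since $\int s^2h_N^2\,ds\le2N+1\le\lambda$, we have
$\int_{|s|\le2\sqrt\lambda}h_N^2\,ds\ge3/4$. By H\"older's inequality,
\[
 \|\Phi_{(N,0,\dots,0)}\|_q\sim\|h_N\|_{L^q(\R)}
 \gtrsim\lambda^{-\frac12(\frac12-\frac1q)}=\lambda^{-\frac1{2(d+3)}}.
\]
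This is the required lower bound. \qed

\section{Damping of the caustic: Proof of Theorem \ref{grad}}

Let $D_n=\rho^{-1}\partial_{x_n}$ for $1\le n\le d$, so that
$D_n^*g=-\partial_{x_n}(\rho^{-1}g)$. By duality, it suffices to prove
\begin{equation}\label{dual}
 \sum_{n=1}^d\|\Pi_\lambda D_n^*g\|_2^2\lesssim\lambda^{-\theta/2}\|g\|_p^2,
 \qquad g\in C_c^\infty(\R^d).
\end{equation}
We use Mehler's formula (see, e.g., \cite{ST}) in the following form. The
$2\pi$-periodic group $e^{-itP/2}$ has the kernel
\begin{equation}\label{mehler}
 (2\pi i\sin t)^{-d/2}e^{i\phi(t,x,y)},\qquad 0<|t|<\pi,
\end{equation}
where $\phi$ is given by \eqref{phase} and the power has its principal value.

\subsection{Dyadic decomposition in time}
Fix a real even $\zeta\in C_c^\infty(-\frac12,\frac12)$ with integral $1$, and
let $\eta=\zeta*\zeta$. The function $m(s)=\int\eta(t)e^{-its/2}dt$ is
nonnegative and $m(0)=1$. Hence $\Pi_\lambda\le m(P)$.

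Let $\tau_j=2^j\lambda^{-1/3}$ for $0\le j\le J$, where $1\le\tau_J<2$. The
scales in space and time are related by
\begin{equation}\label{scales}
 R_k=2^{k-j}\lambda^{1/2}\tau_j .
\end{equation}
Fix $\beta\in C_c^\infty(-2,2)$ with $\beta=1$ on $[-1,1]$, and write
$\eta=\sum_{j=0}^J\eta_j$, where
\[
 \eta_0(t)=\eta(t)\beta(t/\tau_0),\qquad
 \eta_j(t)=\eta(t)\big(\beta(t/\tau_j)-\beta(t/\tau_{j-1})\big),\quad j\ge1 .
\]
Define
\[
 m_j(s)=\int\eta_j(t)e^{-its/2}dt,\qquad K_j=\sum_{n=1}^dD_n\,m_j(P)\,D_n^* .
\]
Since $\Pi_\lambda\le\sum_jm_j(P)$, we have
\begin{equation}\label{pos}
 \sum_{n=1}^d\|\Pi_\lambda D_n^*g\|_2^2\le\sum_{j=0}^J|\inp{K_jg}{g}| .
\end{equation}
Let $E_j=(1+\tau_j^2P^2)^{-1}$. Integration by parts gives
$|m_j(s)|\lesssim\tau_j(1+\tau_j^2s^2)^{-2}$, so there are operators $B_j$ such
that
\begin{equation}\label{factor}
 K_j=\tau_j\sum_{n=1}^d(D_nE_j)B_j(D_nE_j)^*,\qquad\|B_j\|_{2\to2}\lesssim1 .
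\end{equation}
The operators $D_nE_j$, and hence $K_j$, are bounded on $L^2$ because
$\|\nabla u\|_2^2\le\inp{\cH u}{u}$.

\subsection{The term $j=0$}
For this term no oscillation is needed.

\begin{lem}\label{short}
We have $\|K_0\|_{p\to q}\lesssim\lambda^{-\theta/2}$.
\end{lem}

\begin{proof}
By \eqref{mehler}, unitarity and interpolation,
$\|e^{-itP/2}\|_{p\to q}\lesssim|\sin t|^{-d\theta/2}$. Since $d\theta/2<1$,
$\tau_0\le1$, and
\[
 E_0=\frac1{4\tau_0}\int_\R e^{-|t|/(2\tau_0)}e^{-itP/2}\,dt,
\]
we get $\|E_0^{1/2}\|_{2\to q}^2=\|E_0\|_{p\to q}\lesssim\tau_0^{-d\theta/2}$.
The operators $E_0^{1/2}$ and $\tau_0PE_0^{1/2}$ are contractions on $L^2$. So
for $f\in\cS$, \eqref{global} gives
\[
 \|D_nE_0f\|_q\lesssim\|E_0f\|_q+\|\tau_0PE_0f\|_q
 \le2\|E_0^{1/2}\|_{2\to q}\|f\|_2 .
\]
Now \eqref{factor} yields
$\|K_0\|_{p\to q}\lesssim\tau_0^{1-d\theta/2}=\lambda^{-\theta/2}$.
\end{proof}

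\subsection{The kernel of $K_j$ for $j\ge1$}
We denote derivatives in $t$ by primes. From \eqref{phase},
\begin{gather*}
 \nabla_x\phi=\frac{x\cos t-y}{\sin t},\qquad
 \nabla_y\phi=\frac{y\cos t-x}{\sin t},\\
 2\phi'=\lambda-\frac{|x|^2+|y|^2-2x\cdot y\cos t}{\sin^2t},\\
 \phi''=\frac{(|x|^2+|y|^2)\cos t-x\cdot y\,(1+\cos^2t)}{\sin^3t}.
\end{gather*}
Multiplying out, we obtain
\begin{gather}
 |\nabla_x\phi|^2=V(x)-2\phi',\qquad|\nabla_y\phi|^2=V(y)-2\phi',\label{hj}\\
 \nabla_x\phi\cdot\nabla_y\phi=-\phi''\sin t.\label{key}
\end{gather}
Since $\nabla_x\cdot\nabla_y\phi=-d/\sin t$, \eqref{key} gives
\[
 \nabla_x\cdot\nabla_y\,e^{i\phi}=\Big(\phi''\sin t-\frac{id}{\sin t}\Big)e^{i\phi}.
\]
For $j\ge1$ the function $\eta_j$ is supported in
$I_j=\{\tau_j/2\le|t|\le\min(2\tau_j,1)\}$, where $|\sin t|\sim\tau_j$. Insert
\eqref{mehler} in $\inp{K_jf}{g}$, $f,g\in C_c^\infty$, and integrate by parts in
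$x$ and $y$. This shows that $K_j$ has the continuous kernel
\begin{equation}\label{Kj}
 K_j(x,y)=\frac1{\rho(x)\rho(y)}\int_{I_j}\mathfrak a_j(t)
 \Big(\phi''-\frac{id}{\sin^2t}\Big)e^{i\phi}\,dt,
\end{equation}
where $\mathfrak a_j(t)=\eta_j(t)(2\pi i\sin t)^{-d/2}\sin t$ satisfies
\begin{equation}\label{amp}
 \|\mathfrak a_j\|_\infty+\|\mathfrak a_j'\|_1\lesssim\tau_j^{1-d/2}.
\end{equation}

\begin{lem}\label{kernel}
Let $a(\sigma)=\max(2^{-\sigma/2},2^{-\sigma/3})$. If $1\le j\le J$, $x\in A_k$
and $y\in A_l$, then
\[
 |K_j(x,y)|\lesssim\lambda^{-\frac12}\,\tau_j^{-\frac{d+1}2}\,a(k-j)\,a(l-j).
\]
\end{lem}

\begin{proof}
By symmetry we may assume $l\le k$. Put
\[
 \tau=\tau_j,\qquad\kappa=\max(1,2^{(k-j)/3}),\qquad
 M=(\kappa R_kR_l/\tau)^{1/2}.
\]
Then
\begin{equation}\label{M}
 \tau^{-1}\le M,\qquad M\le R_k^2,\qquad M\le\kappa^2R_l^2 .
\end{equation}
The first two inequalities hold because $\tau^{-1}\le\lambda^{1/3}\le R_kR_l$
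and $\kappa/\tau\le R_k^2$. For the third, \eqref{scales} gives
$M^2=\kappa2^{k-j}\lambda^{1/2}R_l$, while $2^{k-j}\le\kappa^3$ and
$\lambda^{1/2}\le R_l^3$.

We claim that the integral in \eqref{Kj} is $O(\tau^{1-d/2}M)$. The term with
$d/\sin^2t$ contributes $O(\tau^{-d/2})$, which is acceptable by \eqref{M}. It
remains to estimate $\int\mathfrak a_j\phi''e^{i\phi}dt$, and we may assume that
$\phi'$ is not constant. Both $\phi'$ and $\phi''/\phi'$ are real rational
functions of $\tan(t/2)$ whose degrees are bounded by an absolute constant. So
$I_j$ splits into $O(1)$ intervals $I$, each of one of the following two types.

\smallskip
\noindent(i) \emph{On $I$, $|\phi'|\le M$ and $\phi'$ is monotone.} Then
$\int_I|\phi''|\le2M$, and by \eqref{amp} the interval contributes
$O(\tau^{1-d/2}M)$.

\smallskip
\noindent(ii) \emph{On $I$, $|\phi'|\ge M$ and $\phi''/\phi'$ is monotone.} By
\eqref{key}, the Cauchy--Schwarz inequality and \eqref{hj},
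\[
 \tau|\phi''|\lesssim(R_k^2+|\phi'|)^{1/2}(R_l^2+|\phi'|)^{1/2}.
\]
Dividing by $\tau|\phi'|$ and using \eqref{M}, we get on $I$
\[
 \Big|\frac{\phi''}{\phi'}\Big|
 \lesssim\frac1\tau\Big(\frac{R_k^2}M+1\Big)^{\frac12}\Big(\frac{R_l^2}M+1\Big)^{\frac12}
 \lesssim\frac{\kappa R_kR_l}{\tau M}=M .
\]
By monotonicity, the total variation of $\phi''/\phi'$ on $I$ is also $O(M)$.
Write $\phi''e^{i\phi}=-i(\phi''/\phi')(e^{i\phi})'$ and integrate by parts. By
\eqref{amp}, the contribution of $I$ is again $O(\tau^{1-d/2}M)$.

\smallskip
This proves the claim. By \eqref{Kj} and \eqref{scales},
\[
 |K_j(x,y)|\lesssim\frac{\tau^{1-d/2}M}{R_kR_l}
 =\lambda^{-\frac12}\tau^{-\frac{d+1}2}\,\kappa^{\frac12}2^{-\frac{k-j}2}\,2^{-\frac{l-j}2}.
\]
Finally, $\kappa^{1/2}2^{-(k-j)/2}=a(k-j)$ and $2^{-(l-j)/2}\le a(l-j)$.
\end{proof}

\subsection{Interpolation and summation}
We need the following $L^2$ bound, which is proved in the next section.

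\begin{lem}\label{l2}
Let $1\le j\le J$, $k\in\N_0$ and $f\in\cS$. Then
\[
 \|\chi_k\rho^{-1}\nabla E_jf\|_2\lesssim\min(1,2^{(k-j)/2})\|f\|_2 .
\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{grad}]
Let $1\le j\le J$. By \eqref{factor} and Lemma \ref{l2},
\[
 \|\chi_kK_j\chi_l\|_{2\to2}\lesssim\tau_j\min(1,2^{(k-j)/2})\min(1,2^{(l-j)/2}).
\]
We interpolate this with the $L^1$--$L^\infty$ bound from Lemma \ref{kernel},
giving the latter the weight $\theta$. The resulting power of $\tau_j$ is
$1-\theta-(d+1)\theta/2=0$. So the Riesz--Thorin theorem gives
\[
 \|\chi_kK_j\chi_l\|_{p\to q}\lesssim\lambda^{-\theta/2}c(k-j)\,c(l-j),\qquad
 c(\sigma)=\begin{cases}
 2^{-\theta\sigma/3},&\sigma\ge0,\\
 2^{(1/2-\theta)\sigma},&\sigma<0.
 \end{cases}
\]
Since $d\ge2$, we have $\theta<1/2$ and hence $c\in\ell^1(\Z)$. (This is the
step that fails for $d=1$.) By Young's convolution inequality and $p\le2$,
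\begin{align*}
 \sum_{j=1}^J|\inp{K_jg}{g}|
 &\lesssim\lambda^{-\theta/2}\sum_j\Big(\sum_kc(k-j)\|\chi_kg\|_p\Big)^2\\
 &\lesssim\lambda^{-\theta/2}\sum_k\|\chi_kg\|_p^2
 \le\lambda^{-\theta/2}\|g\|_p^2 .
\end{align*}
Together with Lemma \ref{short} and \eqref{pos}, this proves \eqref{dual}.
\end{proof}

\section{The $L^2$ bound: Proof of Lemma \ref{l2}}

Near the sphere $|x|=\sqrt\lambda$ an eigenfunction has low frequency. Its
Fourier transform is a multiple of itself, so its mass at low frequencies equals
its mass near the origin. We begin by estimating the latter. The bound and its
reduction to one dimension are known (compare \cite{BR} and the trace lemma of
\cite{CDHLY}), and we include the short proof.

\begin{lem}\label{low}
Let $R>0$, $\nu\in2\N_0+d$ and $f=\Pi_\nu f$. Then
\[
 \|(1-R^{-2}\Delta)^{-1}f\|_2^2\lesssim R\nu^{-1/2}\|f\|_2^2 .
\]
\end{lem}

\begin{proof}
Let $W(s)=(1+s^2/R^2)^{-2}$. Consider first $h=h_N$, and put $\mu=2N+1$. The
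equation $h''=(s^2-\mu)h$ gives
\[
 h'(s)^2+(\mu-s^2)h(s)^2=\int_s^\infty2t\,h(t)^2dt\le2\|th\|_2\le2\mu^{1/2}.
\]
Thus $h(s)^2\le4\mu^{-1/2}$ when $s^2\le\mu/2$. For the other $s$ we have
$W(s)\le R/|s|\lesssim R\mu^{-1/2}$. Since $\int W\lesssim R$ and $\int h^2=1$,
it follows that
\begin{equation}\label{oned}
 \int Wh_N^2\,ds\lesssim R(2N+1)^{-1/2}.
\end{equation}

The unitary Fourier transform maps $\Phi_\alpha$ to $(-i)^{|\alpha|}\Phi_\alpha$,
so $|\widehat f|=|f|$. Hence the quantity to be estimated is
$\int W(|x|)|f|^2dx$. If $2|\alpha|+d=\nu$, then $2\alpha_n+1\ge\nu/d$ for some
$n$. After splitting $f=\sum c_\alpha\Phi_\alpha$ into $d$ orthogonal parts, we
may assume that the same $n$ works whenever $c_\alpha\ne0$. Distinct
multi-indices of the same length differ in a coordinate other than the $n$-th.
So orthogonality in the other variables and \eqref{oned} give
\[
 \int W(|x|)|f|^2dx\le\int W(x_n)|f|^2dx
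 =\sum_\alpha|c_\alpha|^2\int Wh_{\alpha_n}^2ds
 \lesssim R\nu^{-1/2}\|f\|_2^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{l2}]
Assume $\|f\|_2=1$. Write $R=R_k$, $\omega=\omega_k$, $\tau=\tau_j$, and
\[
 u=E_jf,\qquad v=(1-R^{-2}\Delta)^{-1}u,\qquad \delta=\min(1,2^{(k-j)/2}).
\]
We have $u=\sum_\nu(1+\tau^2(\nu-\lambda)^2)^{-1}\Pi_\nu f$. By Lemma \ref{low},
the Cauchy--Schwarz inequality and \eqref{scales},
\[
 \|v\|_2^2\lesssim R\sum_\nu\nu^{-1/2}(1+\tau|\nu-\lambda|)^{-4}
 \lesssim\frac R{\tau\lambda^{1/2}}=2^{k-j}.
\]
To sum over $\nu\ge\lambda/2$ we used $\tau\le2$. To sum over $\nu<\lambda/2$ we
used $(1+\tau|\nu-\lambda|)^{-4}\le2/(\tau\lambda)$. Since also $\|v\|_2\le1$
and $\|\tau PE_j\|_{2\to2}\le1$, we have
\[
 \|v\|_2\lesssim\delta,\qquad\lambda^{-1/3}\|Pu\|_2\le2^{-j}\le\delta .
\]
Now Lemma \ref{elliptic} with $r=2$ gives
\[
 \|\omega u\|_2^2=\inp{(1-R^{-2}\Delta)(\omega^2u)}{v}
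 \lesssim(\|\omega u\|_2+\delta)\,\delta .
\]
Therefore $\|\omega u\|_2\lesssim\delta$, and a second application of Lemma
\ref{elliptic} gives $\|\chi_k\rho^{-1}\nabla u\|_2\lesssim\delta$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BR} B. Bongioanni and K. M. Rogers,
\emph{Regularity of the Schr\"odinger equation for the harmonic oscillator},
Ark. Mat. \textbf{49} (2011), 217--238.

\bibitem{CDHLY} P. Chen, X. T. Duong, D. He, S. Lee and L. Yan,
\emph{Almost everywhere convergence of Bochner--Riesz means for the Hermite
operators}, Adv. Math. \textbf{392} (2021), 108042; arXiv:2006.05689.

\bibitem{JLR} E. Jeong, S. Lee and J. Ryu,
\emph{Endpoint eigenfunction bounds for the Hermite operator},
J. Eur. Math. Soc. \textbf{28} (2026), 1313--1352; arXiv:2205.03036.

\bibitem{JLR2} E. Jeong, S. Lee and J. Ryu,
preprint on the two-dimensional endpoint estimate (2026), as cited in \cite{XZ}.

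\bibitem{K} G. E. Karadzhov,
\emph{Riesz summability of multiple Hermite series in $L^p$ spaces},
C. R. Acad. Bulgare Sci. \textbf{47} (1994), 5--8.

\bibitem{KPV} C. E. Kenig, G. Ponce and L. Vega,
\emph{Oscillatory integrals and regularity of dispersive equations},
Indiana Univ. Math. J. \textbf{40} (1991), 33--69.

\bibitem{KT} H. Koch and D. Tataru,
\emph{$L^p$ eigenfunction bounds for the Hermite operator},
Duke Math. J. \textbf{128} (2005), 369--392.

\bibitem{ST} P. Sj\"ogren and J. L. Torrea,
\emph{On the boundary convergence of solutions to the Hermite--Schr\"odinger
equation}, Colloq. Math. \textbf{118} (2010), 161--174.

\bibitem{So} C. D. Sogge,
\emph{Fourier Integrals in Classical Analysis},
Cambridge University Press, 1993.

\bibitem{SS} C. D. Sogge and E. M. Stein,
\emph{Averages of functions over hypersurfaces in $\R^n$},
Invent. Math. \textbf{82} (1985), 543--556.

\bibitem{Th} S. Thangavelu,
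\emph{Hermite and special Hermite expansions revisited},
Duke Math. J. \textbf{94} (1998), 257--278.

\bibitem{To} P. A. Tomas,
\emph{A restriction theorem for the Fourier transform},
Bull. Amer. Math. Soc. \textbf{81} (1975), 477--478.

\bibitem{XZ} G. Xie and C. Zhang,
\emph{Sharp endpoint eigenfunction estimates for the two-dimensional Hermite
operator}, arXiv:2608.08423 (2026).

\end{thebibliography}

\end{document}
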